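\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bs}{\langle s\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\title{Edgeworth expansions and higher order analysis of variance\\ of log-likelihood ratios in spiked random matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

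\begin{abstract}
Banerjee and Ma proved that the log-likelihood ratio of a multi-spiked rectangular model is asymptotically normal, and asymptotically a sum of signed cycles, when the priors are sub-Gaussian and the signal is weak enough. We extend both statements to asymptotic expansions of every order, valid at every signal strength below the detection threshold. An error $o(n^{-J})$ in total variation is obtained when the priors have more than $4J+4$ moments, and this exponent cannot be lowered. With more than eight moments, the distance to normality is of exact order $1/n$, and we identify the term of order $n^{-1/2}$ that follows the signed cycles. We also find the exact leading term, of order $1/n$, of the power lost by the best test based on singular values.

\medskip\noindent
\textit{Keywords:} Contiguity; Edgeworth expansion; Power loss; Signal detection; Signed subgraph counts.
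\end{abstract}

\section{Introduction}

We observe an $n\times p$ matrix $X$ and wish to decide whether it has a low rank mean:
\begin{equation}\label{eq:model}
H_0:X=Z\qquad\text{vs.}\qquad H_1:X=M+Z,\quad M=p^{-1/2}\,\Theta U^\top .
\end{equation}
The entries of $Z$ are i.i.d.\ $N(0,1)$. The rows $\theta_i$ of $\Theta\in\R^{n\times\kappa}$ and $u_j$ of $U\in\R^{p\times\kappa}$ are i.i.d.\ copies of centered random vectors $\theta$ and $u$, and $\Theta,U,Z$ are independent. The laws of $\theta$ and $u$, called the priors, are fixed. Their covariance matrices $\Sigma_\Theta,\Sigma_U$ are nonsingular; unless $M=0$, this can be arranged by lowering $\kappa$. We let
\[
n\to\infty,\qquad \gamma_n:=p/n\to\gamma\in(0,\infty).
\]
Write $\PP_0,\PP_1$ for the two laws of $X$ and $L_n=d\PP_1/d\PP_0$. The model covers Gaussian mixtures and spiked covariance matrices, and the law of $\log L_n$ determines the best power attainable at each level.

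Onatski, Moreira and Hallin \cite{OMH13,OMH14} proved asymptotic normality of the log-likelihood ratio for rotation invariant priors below the spectral threshold. In the rank one spiked Wigner model with a bounded prior, El Alaoui, Krzakala and Jordan \cite{EKJ} proved it up to the reconstruction threshold. El Alaoui and Jordan \cite{EJ} treated \eqref{eq:model} with $\kappa=1$ and bounded priors, under a condition on the size of the supports. They obtained an error $O(n^{-1/2})$ for the characteristic function at each fixed argument, and conjectured that normality persists as long as the limiting free energy vanishes. Banerjee and Ma \cite[Theorem 1]{BM} allowed any fixed $\kappa$ and sub-Gaussian priors whose variance proxies $\widetilde\Sigma_\Theta,\widetilde\Sigma_U$ satisfy
\begin{equation}\label{eq:BM}
\|\widetilde\Sigma_\Theta\widetilde\Sigma_U\|\,\|\Sigma_\Theta\Sigma_U\|<\gamma .
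\end{equation}
They proved contiguity, asymptotic normality, and a decomposition of $\log L_n$ into bipartite signed cycles with remainder $o_P(1)$. Recently Choo and Lee \cite{CL}, building on \cite{CHL}, proved normality for $\kappa=1$ and non-Gaussian noise under a second moment condition.

These results describe the first order, at which only the covariances of the priors are visible and linear spectral statistics are as powerful as the likelihood ratio \cite{BM22,JCL}. They leave open how accurate the normal law is, what comes after the cycles, and how much information the singular vectors carry.

\subsection{Main contributions}

We answer these questions for \eqref{eq:model} at every signal strength below the detection threshold. This region contains \eqref{eq:BM}.
\begin{enumerate}[(1)]
\item Under both hypotheses, the law of $\log L_n$ has an Edgeworth expansion in total variation, in integer powers of $1/n$. We prove it to order $n^{-J}$ when the priors have more than $4J+4$ moments, and show that fewer than $4J+4$ do not suffice. The first correction is explicit, and no change of mean or variance removes it.
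\item The analysis of variance continues to every order. Its term of order $n^{-r/2}$ consists of signed counts of graphs with $r$ more edges than vertices. The remainder in the decomposition of Banerjee and Ma, multiplied by $\sqrt n$, has an explicit normal limit.
\item The best test based on singular values has power $c/n+o(1/n)$ below the optimum, with $c$ explicit. For one spike, $c=0$ exactly when both priors have zero skewness and zero excess kurtosis.
\end{enumerate}
We do not treat the threshold itself, the case of exactly $4J+4$ moments, or the self-normalized model that is also studied in \cite{BM}.

Several ingredients come from earlier work. Graph expansions of mean field partition functions go back to Aizenman, Lebowitz and Ruelle \cite{ALR}, and multigraph versions appear in \cite{CHL,CL}. Counting graphs by their excess follows Wright \cite{Wright}. Truncation to graphs with few branch vertices underlies recent algorithms for spin glass partition functions \cite{HLMM,Wu}. Expansions in $1/n$ for overlap moments of the Sherrington--Kirkpatrick model are given in \cite{BMRT}. Our second moment argument conditions on both signal and noise, as in \cite{PWBM}. Using the planted free energy to carry a second moment argument up to the threshold is in the spirit of \cite{CEJKK}. Power losses of order $1/n$ in classical parametric problems are discussed in \cite{BCZ}.

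The main step here is a graph expansion of \emph{complex powers} of the likelihood ratio, with errors controlled for exponents up to any multiple of $\sqrt{\log n}$. Higher frequencies are handled by analytic continuation in the Frobenius norm of $X$.

\subsection{Organization}

Section \ref{sec:main} defines the graph statistics and states the theorems. Section \ref{sec:graphs} develops the expansion of complex powers, and Section \ref{sec:proofs} deduces the theorems. The second moment argument is in the appendix.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_k$ for the norm of $L^k(\PP_0)$. Let $h=h_1\ge\dots\ge h_\kappa>0$ be the eigenvalues of $\Sigma_\Theta\Sigma_U$, and let $\mu_k=\sum_ih_i^k$. When $h<\sqrt\gamma$, put
\[
\sigma_n^2=\sum_{k\ge1}\frac{\mu_k^2}{2k\gamma_n^k}=-\frac12\sum_{i,j}\log\Big(1-\frac{h_ih_j}{\gamma_n}\Big),\qquad \sigma=\lim_n\sigma_n,
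\]
and let $\phi_n$ be the density of $N(-\sigma_n^2/2,\sigma_n^2)$.

\paragraph{The detection threshold}
Let $\PP_t$ be the law of $tM+Z$, and set
\[
t_*=\sup\Big\{t\ge0:\ \limsup_n d_{\rm TV}(\PP_t,\PP_0)<1\Big\}.
\]
For an integer $J\ge0$, our assumption is
\begin{equation}\tag{$\mathrm A_J$}
t_*>1\qquad\text{and}\qquad \E|\theta|^q+\E|u|^q<\infty\ \text{ for some }q>4J+4 .
\end{equation}
It implies $h<\sqrt\gamma$, by Proposition \ref{prop:sharp} below. Condition \eqref{eq:BM} survives a small increase of the signal, so the contiguity proved in \cite{BM} shows that it implies $(\mathrm A_J)$ for all $J$.

\paragraph{Bipartite signed cores}
A \emph{graph} is a finite bipartite multigraph without isolated vertices, whose two sides are marked as rows and columns. Graphs are taken up to isomorphisms that preserve the marks, and $\Aut G$ includes permutations of parallel edges. If $G$ has $v_1$ row vertices, $v_2$ column vertices and $e$ edges, its \emph{excess} is
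\[
r=r(G)=e-v_1-v_2=\tfrac12\textstyle\sum_x(\deg x-2).
\]
A \emph{core} is a graph, possibly empty, in which all degrees are at least two.

\begin{definition}
The \emph{signed count} of $G$ is
\[
Y_G=\frac1{p^{e/2}|\Aut G|}\sum_\iota\prod_{x,y}\mathrm{He}_{m_{xy}}\big(X_{\iota(x)\iota(y)}\big).
\]
Here $\iota$ maps the row vertices $x$ injectively to $\{1,\dots,n\}$ and the column vertices $y$ injectively to $\{1,\dots,p\}$, $m_{xy}$ is the number of edges between $x$ and $y$, and $\mathrm{He}_m$ is the monic Hermite polynomial. The \emph{prior weight} of $G$ is $a(G)=\E\prod_{x,y}\ip{\theta_x}{u_y}^{m_{xy}}$, with independent copies of $\theta$ or $u$ at the vertices.
\end{definition}

The $Y_G$ are orthogonal under $\PP_0$. With $(n)_v$ the falling factorial,
\begin{equation}\label{eq:norm}
\E_0Y_G^2=\frac{(n)_{v_1}(p)_{v_2}}{p^e|\Aut G|}\le n^{-r}\omega(G),\qquad \omega(G):=\frac{\gamma_n^{v_2-e}}{|\Aut G|}.
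\end{equation}
The connected cores of excess zero are the cycles $C_k$ of length $2k$, $k\ge1$. They have $|\Aut C_k|=2k$ and $a(C_k)=\mu_k$. In terms of the signed cycles $B_{n,k}$ of \cite{BM}, $Y_{C_k}=(B_{n,k}-p\one_{k=1})/(2k\gamma_n^k)$.

Let $\cG_1$ be the set of connected cores of excess one. It consists of the \emph{eights} (two cycles sharing one vertex), the \emph{thetas} (three paths with the same two ends) and the \emph{dumbbells} (two cycles joined by a path). Put $a^\circ=\mu_k\mu_{k'}$ on an eight made of $C_k$ and $C_{k'}$, and $a^\circ=0$ on thetas and dumbbells. For functions on $\cG_1$ let
\[
[f,g]_n=\sum_{G\in\cG_1}\omega(G)f(G)g(G),
\]
and let $[f,g]$ be the same sum with $\gamma$ in place of $\gamma_n$. Finally, put
\[
\vartheta_n=\sum_{G\text{ theta}}\omega(G)\prod_{C\subset G}a(C),\qquad
\zeta_n=\frac{1+\gamma_n^{-1}}4\sum_{k\ge1}\frac{(k-1)\mu_k^2}{\gamma_n^k},
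\]
where the product is over the three cycles of $G$. All sums of this kind that we use converge absolutely, by Lemma \ref{lem:count} and the bounds in Section \ref{sec:trunc}.

\subsection{Statement of theorems}

\begin{theorem}[Edgeworth expansion]\label{thm:edge}
Assume $(\mathrm A_J)$. Then $\PP_0$ and $\PP_1$ are mutually contiguous, and the following hold.
\begin{enumerate}
\item There are real polynomials $P_1,\dots,P_J$, with $\deg P_j\le6j$ and coefficients bounded in $n$, such that for $l=0,1$,
\begin{equation}\label{eq:edge}
\sup_{B\text{ Borel}}\bigg|\PP_l(\log L_n\in B)-\int_Be^{lx}\Big(1+\sum_{j=1}^J\frac{P_j(-\partial_x)}{n^j}\Big)\phi_n(x)\,dx\bigg|=o(n^{-J}).
\end{equation}
The polynomial $P_j$ is given by \eqref{eq:Pj} for the weight $a$. It depends only on $\gamma_n$ and on the moments of the priors of order at most $2j+2$.
\item If $J\ge1$, then, with $d=a-a^\circ$,
\begin{equation}\label{eq:P1}
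P_1(s)=\binom s2\big([d,d]_n-\zeta_n\big)+s(s-1)^2[a^\circ,d]_n+s(s-1)(s-2)\vartheta_n .
\end{equation}
Under either hypothesis and for large $n$, the total variation distance from the law of $\log L_n$ to the set of all normal laws lies between $c/n$ and $C/n$, where $c,C>0$ are constants.
\end{enumerate}
\end{theorem}

For the analysis of variance, define
\[
W_{n,r}=\sum_{G\text{ core},\ r(G)=r}a(G)Y_G,\qquad
S_n=\sum_{k\ge1}\mu_kY_{C_k}-\frac{\sigma_n^2}2,\qquad
S_n^{(1)}=\sum_{G\in\cG_1}(a-a^\circ)(G)\,Y_G .
\]
Only finitely many of the signed counts in these sums are nonzero.

\begin{theorem}[Analysis of variance]\label{thm:anova}
Assume $(\mathrm A_J)$.
\begin{enumerate}
\item The statistics $W_{n,0},\dots,W_{n,2J}$ are orthogonal under $\PP_0$, they satisfy $\E_0W_{n,r}^2=O(n^{-r})$, and
\[
\Big\|L_n-\sum_{r=0}^{2J}W_{n,r}\Big\|_1=o(n^{-J}).
\]
Hence $\log L_n=\log\sum_{r\le2J}W_{n,r}+o_P(n^{-J})$ under both hypotheses.
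\item Under both hypotheses, $\log L_n=S_n+o_P(1)$. If $J\ge1$, then
\[
\log L_n=S_n+S_n^{(1)}+o_P(n^{-1/2}),\qquad
\sqrt n\,S_n^{(1)}\xrightarrow{d}N\big(0,[a-a^\circ,a-a^\circ]\big),
\]
and $\sqrt n\,S_n^{(1)}$ is asymptotically independent of $S_n$.
\end{enumerate}
\end{theorem}

The terms of $S_n$ are orthogonal and have geometrically decreasing variances. So $S_n$ changes by $o_P(1)$ if it is cut at any $m_n\to\infty$, or if $\gamma_n$ is replaced by $\gamma$. The case $J=0$ of the two theorems therefore contains all three conclusions of \cite[Theorem 1]{BM}.

Let $\beta_n(\alpha)$ be the largest power of a level $\alpha$ test in \eqref{eq:model}. Let $\beta_n^{\rm sp}(\alpha)$ be the largest power among level $\alpha$ tests that depend only on the singular values of $X$. Write $a^{\rm g}$ for the prior weight of the Gaussian priors with covariances $\Sigma_\Theta,\Sigma_U$.

\begin{theorem}[Power loss of spectral tests]\label{thm:power}
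Assume $(\mathrm A_1)$ and fix $\alpha\in(0,1)$. With $\varphi$ the standard normal density and $z_\alpha$ its upper $\alpha$ quantile,
\[
\lim_{n\to\infty}n\big(\beta_n(\alpha)-\beta_n^{\rm sp}(\alpha)\big)=\frac{\varphi(z_\alpha-\sigma)}{2\sigma}\,[a-a^{\rm g},a-a^{\rm g}].
\]
\end{theorem}

The next proposition locates the threshold and shows that both parts of $(\mathrm A_J)$ are sharp, apart from the boundary cases.

\begin{prop}\label{prop:sharp}
\begin{enumerate}[(i)]
\item Suppose the priors have a finite moment of some order greater than four. Then $0<t_*^2\le\sqrt\gamma/h$, with equality on the right for Gaussian priors, and
\[
t_*=\sup\{t\ge0:\ \mathrm{KL}(\PP_t\,\|\,\PP_0)=o(n)\}.
\]
If $t_*<1$, then $d_{\rm TV}(\PP_1,\PP_0)\to1$ along a subsequence.
\item Let $\kappa=1$, let $u$ be Rademacher, and let $\theta$ be symmetric with $\PP(|\theta|>x)\sim cx^{-q_0}$, where $2<q_0<4J+4$. At every nonzero signal strength, $\PP_1(\log L_n>\log n)$ is not $o(n^{-J})$. In particular, no expansion of the form \eqref{eq:edge} holds.
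\end{enumerate}
\end{prop}

Thus $t_*$ is the free energy threshold considered in \cite{EJ}. For $\kappa=1$ it can be read from Miolane's formula for the limiting mutual information \cite{Mio}.

\paragraph{The case of one spike}
Let $\kappa=1$, and let $s_\Theta,s_U$ and $k_\Theta,k_U$ be the standardized third and fourth moments of the priors. Then $a(G)$ is $h^{e/2}$ times the product over vertices of the standardized moments of order $\deg x$. Put $\lambda=h/\sqrt\gamma$, $f=\lambda/(1-\lambda^2)$ and $g=\lambda f$. Summing over the odd lengths of a path gives a factor $f$, and summing over its even lengths gives $g$. Hence $[a-a^\circ,a-a^\circ]=\mathcal V(1)$ and $[a-a^{\rm g},a-a^{\rm g}]=\mathcal V(3)$, where
\[
\mathcal V(x)=\frac{g^2}8\Big((k_\Theta-x)^2+\frac{(k_U-x)^2}\gamma\Big)+\frac{5g^3}{24}\Big(s_\Theta^4+\frac{s_U^4}\gamma\Big)+\frac{s_\Theta^2s_U^2}{\sqrt\gamma}\Big(\frac{f^3}6+\frac{fg^2}4\Big).
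\]
So $\log L_n-S_n$ has exact order $n^{-1/2}$ unless both priors are scaled Rademacher laws. Spectral tests lose $o(1/n)$ if and only if the first four moments of both priors are Gaussian.

\section{Asymptotic expansions for bipartite signed cores}\label{sec:graphs}

Fix $J$ and $q>4J+4$, and assume $h<\sqrt\gamma$. A quantity is \emph{negligible} if it is $O(n^{-J-c})$ for some $c>0$. The symbol $O(n^{-\infty})$ means $O(n^{-k})$ for every $k$. Positive constants $c,C$ may change from line to line, and $n$ is large. Choose $\tau>1$ with $\tau^2h<\sqrt\gamma$, and put
\[
T=n^{1/4-\epsilon},\qquad D=\lfloor n^{\epsilon/7}\rfloor,
\]
where $\epsilon\in(0,1/4)$ is so small that $nT^{-q}$ is negligible. The priors will be truncated at level $T$.

A complex function $b$ on graphs, which may depend on $n$, is an \emph{admissible weight} if it is multiplicative over components, has $b(\emptyset)=1$, vanishes off cores, and satisfies
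\begin{equation}\label{eq:adm}
|b(G)|\le C_0^{1+r}h^{e/2}\,T^{2(r-2J)_+}\qquad\text{on connected cores,}
\end{equation}
for a fixed $C_0$. Define formal power series in $t$, and a polynomial $F^b$ in $X$, by
\[
L^b(t)=\sum_Gb(G)Y_G\,t^{e(G)}=\sum_{k\ge0}L^b_k\,t^k,\qquad
\log L^b(t)=\sum_{k\ge1}\lambda^b_k\,t^k,\qquad F^b=\sum_{k\le D}\lambda_k^b .
\]

\begin{prop}[Complex powers]\label{prop:powers}
Let $m$ be fixed and let $b_1,\dots,b_m$ be admissible. There are an event $\cE$ with $\PP_0(\cE^c)=O(n^{-\infty})$ and polynomials $A,P_1,\dots,P_J$ on $\mathbb C^m$, with bounded coefficients and given by \eqref{eq:A} and \eqref{eq:Pj}, such that the following hold.
\begin{enumerate}[(i)]
\item $\|L_k^{b_i}\|_2\le C\tau^{-k}$ for $k\le D$, and every moment of $F^{b_i}$ under $\PP_0$ is bounded. On $\cE$ we have $|\exp F^{b_i}-\sum_{k\le D}L_k^{b_i}|\le e^{-cD}$.
\item For each fixed $K$, uniformly over $\max_i|s_i|\le K\sqrt{\log n}$,
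\[
\E_0\Big[\exp\Big(\sum_is_iF^{b_i}\Big);\cE\Big]=e^{A(s)}\Big(1+\sum_{j=1}^J\frac{P_j(s)}{n^j}\Big)+O\big((1+|e^{A(s)}|)\,n^{-J-c}\big).
\]
\end{enumerate}
The constants depend on the weights only through $C_0$.
\end{prop}

\subsection{Preliminaries}

Let $\cyc(G)$ be the number of components of $G$ that are cycles. Call a core \emph{reduced} if $\cyc(G)=0$. Every core is the disjoint union of a reduced core and some cycles, and $\omega$ factors over these two parts.

A reduced core of excess $r\ge1$ has $v\le2r$ \emph{branch vertices}, meaning vertices of degree at least three. Their degrees sum to at most $6r$. Its edges split into $r+v\le3r$ \emph{chains}. A chain is a path, possibly closed, whose ends are branch vertices and whose interior vertices have degree two. We use the convention $0^0=1$.

\begin{lemma}\label{lem:count}
For $y\ge0$ and $r\ge0$,
\[
\sum_{G\text{ core},\ r(G)=r}\omega(G)\,y^{\cyc(G)}(\tau^2h)^{e(G)}\le e^{Cy}(Cr)^{6r}.
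\]
\end{lemma}

\begin{proof}
The number $\rho=\tau^2h/\sqrt{\gamma_n}$ is less than one and bounded away from it. The unions of cycles contribute $\exp(y\sum_k\rho^{2k}/2k)\le e^{Cy}$. A reduced core of excess $r\ge1$ is determined by $v$, the marks of its branch vertices, the ends of its chains, and the lengths of its chains. The first three items can be chosen in at most $2r\cdot4^r(2r)^{6r}$ ways. Since $0\le e/2-v_2\le r$, we have $\omega(G)\le C^r\gamma_n^{-e/2}$. The sum of $\rho^e$ over the lengths is at most $(1-\rho)^{-3r}$.
\end{proof}

Suppose for the moment that $s_1,\dots,s_m$ are nonnegative integers. Take $s_i$ \emph{colors} of type $i$, and for a color $\nu$ of type $i$ put $b_\nu=b_i$ and $t_\nu=t_i$. A \emph{labeling} of $G$ assigns to each edge an unordered pair of distinct colors. Let $G_\nu$ be the graph formed by the edges whose label contains $\nu$, and define
\begin{equation}\label{eq:w}
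w(G)=\sum_{\text{labelings}}\ \prod_\nu t_\nu^{e(G_\nu)}b_\nu(G_\nu)=\sum_{j_1,\dots,j_m\ge0}w_j(G)\prod_i\binom{s_i}{j_i}.
\end{equation}
Here $w_j(G)$ is the sum over labelings that use every color in a fixed palette with $j_i$ colors of type $i$. The last expression is a polynomial in $s$, and it defines $w(G)$ for all $s\in\mathbb C^m$. It is homogeneous of degree $2e(G)$ in $(t_1,\dots,t_m)$. Write $\bs=1+\max_i|s_i|$.

\begin{lemma}\label{lem:diagram}
For $s\in\mathbb C^m$, the function $w$ is multiplicative over components and vanishes off cores. As formal power series in $t_1,\dots,t_m$,
\begin{equation}\label{eq:diagram}
\E_0\prod_iL^{b_i}(t_i)^{s_i}=\sum_G\E_0[Y_G^2]\,w(G).
\end{equation}
If all $|t_i|\le\tau$, then
\begin{equation}\label{eq:wsum}
\sum_{r(G)=r}\omega(G)|w(G)|\le e^{C\bs^2}(Cr\bs)^{12r}\,T^{4(r-J)_+}.
\end{equation}
\end{lemma}

\begin{proof}
Coefficient by coefficient in $t$, the algebraic claims are polynomial identities in $s$. So we may take the $s_i$ to be nonnegative integers. Multiplicativity is then clear. If $G$ has a vertex of degree one, so does some $G_\nu$, and $w(G)=0$.

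Identify $\alpha\in\mathbb N^{n\times p}$ with the graph having these edge multiplicities, and let $|\alpha|$ be its number of edges. Then $L^b(t)=\sum_\alpha(t/\sqrt p)^{|\alpha|}b(\alpha)\mathrm{He}_\alpha(X)/\alpha!$. For a standard normal $x$ we have $\E\prod_\nu e^{z_\nu x-z_\nu^2/2}=\exp\sum_{\nu<\nu'}z_\nu z_{\nu'}$. Comparing coefficients gives
\[
\E_0\prod_\nu\frac{\mathrm{He}_{\alpha_\nu}(X)}{\alpha_\nu!}=\sum\prod_{\nu<\nu'}\frac1{\beta_{\nu\nu'}!},
\]
where the sum is over families $\beta_{\nu\nu'}=\beta_{\nu'\nu}\in\mathbb N^{n\times p}$ with $\sum_{\nu'\ne\nu}\beta_{\nu\nu'}=\alpha_\nu$. Such a family arises from exactly $\beta!/\prod\beta_{\nu\nu'}!$ labelings of $\beta=\sum_{\nu<\nu'}\beta_{\nu\nu'}$. The left side of \eqref{eq:diagram} is therefore $\sum_\beta p^{-|\beta|}w(\beta)/\beta!$. Since $\sum_{\beta\cong G}1/\beta!=(n)_{v_1}(p)_{v_2}/|\Aut G|$, this proves \eqref{eq:diagram}.

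In a labeling with a nonzero contribution, every $G_\nu$ is a core. The two edges at a vertex of degree two then have the same label, so labels are constant on chains and on cycle components. In particular $|w(C_k)|\le C\bs^2(\tau^2h)^{2k}$.

Now let $G$ be reduced, of excess $r\ge1$. At most $6r$ colors are used, each $w_j(G)$ has at most $(6r)^{6r}$ nonzero terms, and the $G_\nu$ have at most $6r$ components in total. Each edge lies in exactly two of the $G_\nu$ and each vertex in at least two. Hence $\sum_\nu e(G_\nu)=2e$ and $\sum_\nu r(G_\nu)\le2r$. By \eqref{eq:adm}, the superadditivity of $x\mapsto(x-2J)_+$ and the bound $|\binom{s_i}{j}|\le\bs^j$,
\[
|w(G)|\le(Cr\bs)^{6r}(\tau^2h)^e\,T^{4(r-J)_+}.
\]
Lemma \ref{lem:count} with $y=C\bs^2$ gives \eqref{eq:wsum}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:powers}}

\paragraph{Step 1 (Moment bounds).}
Let $\bs\le\log n$. Multiply the right side of \eqref{eq:wsum} by $n^{-r}$. For $r\le D^2$, the ratio of consecutive terms of the resulting sequence is at most $(CD^2\log n)^{12}n^{-4\epsilon}\le1/2$. Since $r(G)\le e(G)$, it follows that
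\begin{equation}\label{eq:abs}
\sum_{e(G)\le D^2}\E_0[Y_G^2]\,|w(G)|\le2e^{C\bs^2}\qquad(|t_i|\le\tau).
\end{equation}

Let $\Pi_{s,k}$ be the coefficient of $t^k$ in $\prod_iL^{b_i}(t)^{s_i}$. Apply \eqref{eq:diagram} to the pairs $(b_i,s_i)$ with a common variable $t$, together with their complex conjugates with a common variable $t'$. The coefficient of $(tt')^k$ is $\|\Pi_{s,k}\|_2^2$, and only graphs with $k$ edges contribute to it. Cauchy's estimate and \eqref{eq:abs} give
\begin{equation}\label{eq:Pi}
\|\Pi_{s,k}\|_2\le e^{C\bs^2}\tau^{-k}\qquad(k\le D).
\end{equation}
This includes the bound on $L_k^{b_i}$.

Next fix $j$ and apply \eqref{eq:diagram} to $j$ copies of $b_i$ and $j$ copies of $\bar b_i$. The coefficient of $s_1\cdots s_{2j}(t_1\cdots t_{2j})^k$ is $\E_0|\lambda_k^{b_i}|^{2j}$. Only graphs with $jk\le D^2$ edges contribute, so $\|\lambda_k^{b_i}\|_{2j}\le C_j\tau^{-k}$ for $k\le D$. Consequently $F^{b_i}$ and
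\[
\Xi=\sum_i\sum_{k\le D}|\lambda_k^{b_i}|\,\tau^{k/2}
\]
have bounded moments of every order. The event $\cE=\{\Xi\le\sqrt D\}$ thus has probability $1-O(n^{-\infty})$.

\paragraph{Step 2 (From formal series to random variables).}
The entire function $t\mapsto\exp(\sum_is_i\sum_{k\le D}\lambda_k^{b_i}t^k)$ has Taylor coefficients $\Pi_{s,k}$ for $k\le D$. On $\cE$ it is bounded by $\exp(\sqrt D\log n)$ on the circle $|t|=\sqrt\tau$. By Cauchy's estimate for the remaining coefficients,
\[
\Big|\exp\Big(\sum_is_iF^{b_i}\Big)-\sum_{k\le D}\Pi_{s,k}\Big|\le e^{-cD}\qquad\text{on }\cE .
\]
This completes (i). From now on all $t_i=1$ and $\max_i|s_i|\le K\sqrt{\log n}$. The factor $e^{C\bs^2}$ is then at most a fixed power of $n$. By \eqref{eq:Pi}, Cauchy--Schwarz and \eqref{eq:diagram}, the expectation in (ii) equals
\begin{equation}\label{eq:sum}
\sum_{e(G)\le D/2}\E_0[Y_G^2]\,w(G)+O(n^{-\infty}).
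\end{equation}

\paragraph{Step 3 (Expansion in $1/n$).}
Define $\varepsilon_k(G)$ by
\[
\prod_{i<v_1}(1-ix)\prod_{i<v_2}(1-ix/\gamma_n)=\sum_{k\ge0}\varepsilon_k(G)x^k .
\]
Then $\E_0Y_G^2=n^{-r}\omega(G)\sum_k\varepsilon_k(G)n^{-k}$, and $\varepsilon_k$ is a polynomial of degree at most $2k$ in $(v_1,v_2)$. For $e(G)\le D$, Bonferroni's inequalities bound the error from stopping the sum at index $k$ by $(Ce(G)^2/n)^{k+1}$. Set
\begin{align}
A(s)&=\sum_{k\ge1}x_k,\qquad x_k=\frac{w(C_k)}{2k\gamma_n^k},\label{eq:A}\\
P_j(s)&=e^{-A(s)}\sum_{G\text{ core},\ r(G)\le j}\omega(G)\,w(G)\,\varepsilon_{j-r(G)}(G).\label{eq:Pj}
\end{align}
Over unions of cycles we have $\sum\omega(G)w(G)z^{v_1}=\exp\sum_kx_kz^k$, and $v_1=v_2$. Inserting a power of $v_1$ amounts to applying a power of $z\partial_z$ at $z=1$. The $x_k$ are quadratic in $s$, and $w$ has degree at most $6r$ on reduced cores of excess $r$. Hence $P_0=1$, and $P_j$ is a polynomial of degree at most $6j$. By the bounds in the proof of Lemma \ref{lem:diagram}, its coefficients are $O(T^{4(j-J)_+})$.

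Fix $J'>J$. In \eqref{eq:sum}, discard the graphs with $r>J'$. For the others, stop the expansion of $\E_0Y_G^2$ at $k=J'-r$. Then remove the restriction $e(G)\le D/2$. The first error is controlled by the geometric decay in Step 1. For the other two, note that by homogeneity \eqref{eq:wsum} holds at $t_i=1$ with an extra factor $\tau^{2e(G)}$ in the sum. This factor absorbs any fixed power of $e(G)$, and makes the sum over $e(G)>D/2$ exponentially small in $D$. So \eqref{eq:sum} equals $e^{A}\sum_{j\le J'}n^{-j}P_j$ with an error of at most
\[
C_{J'}\,e^{C\bs^2}\bs^{12(J'+1)}\,n^{-4\epsilon(J'+1)} .
\]
The constant in the exponential does not depend on $J'$, so the error is negligible once $J'$ is large in terms of $K$. For $J<j\le J'$ we have $n^{-j}P_j(s)=O(n^{-J-4\epsilon}\bs^{6j})$, which is also negligible. This proves (ii). \qed

\subsection{The first correction}

Put $w^\circ=w(C_k)w(C_{k'})$ on an eight made of $C_k$ and $C_{k'}$, and $w^\circ=0$ on the rest of $\cG_1$. An eight has $4$ automorphisms if $k\ne k'$ and $8$ otherwise, and its center is either a row or a column. Therefore
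\[
\sum_{G\in\cG_1}\omega(G)w^\circ(G)=\frac{1+\gamma_n^{-1}}2\Big(\sum_kkx_k\Big)^2 .
\]
On unions of cycles, $\varepsilon_1=-(1+\gamma_n^{-1})\binom{v_1}2$. Their contribution to $P_1$ is thus $-\frac12(1+\gamma_n^{-1})\{(\sum kx_k)^2+\sum k(k-1)x_k\}$. It follows that
\begin{equation}\label{eq:P1gen}
P_1=\sum_{G\in\cG_1}\omega(G)\,(w-w^\circ)(G)-\frac{1+\gamma_n^{-1}}2\sum_kk(k-1)x_k .
\end{equation}
Since every $G_\nu$ must be a core, only three kinds of labeling contribute to $w-w^\circ$.
\begin{enumerate}[(a)]
\item All edges have the same label $\{\nu,\nu'\}$. This contributes $b_\nu(G)b_{\nu'}(G)$. On an eight, $b_\nu(C_k)b_\nu(C_{k'})b_{\nu'}(C_k)b_{\nu'}(C_{k'})$ is subtracted.
\item The two loops of an eight have labels $\{\nu,\nu'\}$ and $\{\nu,\nu''\}$ with $\nu'\ne\nu''$. This contributes $\{b_\nu(G)-b_\nu(C_k)b_\nu(C_{k'})\}\,b_{\nu'}(C_k)b_{\nu''}(C_{k'})$.
\item The three paths of a theta carry the three pairs formed from three colors. Each color then sees one of the three cycles.
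\end{enumerate}
An eight whose loops have disjoint labels contributes equally to $w$ and $w^\circ$.

Suppose now that $b_i(C_k)=\mu_k$ for all $i,k$. Write $d_i=b_i-a^\circ$ on $\cG_1$, $s_+=\sum_is_i$ and $d_s=\sum_is_id_i$. Then $A=\binom{s_+}2\sigma_n^2$. Kind (a) sums to $\frac12(d_s^2-\sum_is_id_i^2)+(s_+-1)a^\circ d_s$, and kind (b) sums to $(s_+-1)(s_+-2)a^\circ d_s$. Hence
\begin{equation}\label{eq:P1multi}
\begin{split}
P_1={}&\frac12\Big([d_s,d_s]_n-\sum_is_i[d_i,d_i]_n\Big)+(s_+-1)^2[a^\circ,d_s]_n\\
&+s_+(s_+-1)(s_+-2)\vartheta_n-\binom{s_+}2\zeta_n .
\end{split}
\end{equation}

\section{Proof of main results}\label{sec:proofs}

The assumption $t_*>1$ will be used only through the following property, for some $t>1$:
\begin{equation}\label{eq:S}
\text{for every $\eta>0$ and all events with $\PP_0(E_n)\le e^{-\eta n}$,}\qquad\limsup_n\PP_t(E_n)<1 .
\end{equation}
Clearly \eqref{eq:S} holds if $\limsup d_{\rm TV}(\PP_t,\PP_0)<1$.

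Property \eqref{eq:S} forces $t^2h\le\sqrt\gamma$. Indeed, the nonzero squared singular values of $tM/\sqrt n$ tend to $t^2h_1,\dots,t^2h_\kappa$. If the largest limit exceeds $\sqrt\gamma$, then $\|tM+Z\|/\sqrt n$ converges in probability to a constant greater than $1+\sqrt\gamma$ \cite{BGN}. On the other hand, $\PP(\|Z\|>\sqrt n+\sqrt p+x)\le e^{-x^2/2}$, which contradicts \eqref{eq:S}. So Section \ref{sec:graphs} applies.

Replacing $(\theta,u)$ by $(B\theta,B^{-\top}u)$ leaves $M$ and $a$ unchanged. We may therefore assume
\[
\Sigma_\Theta=\Sigma_U=\Sigma=\mathrm{diag}(\sqrt{h_1},\dots,\sqrt{h_\kappa}).
\]
Let $Q=(Q_1,Q_2)=(\Theta^\top\Theta/n,\,U^\top U/p)$. The Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:gram}
\E|Q-(\Sigma,\Sigma)|^{q/2}\le Cn^{-q/4}.
\end{equation}
We write $\ell_M(X)=\exp(\ip XM-|M|^2/2)$, so that $L_n=\E_M\ell_M(X)$.

\subsection{Reduction to a polynomial}\label{sec:trunc}

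We first truncate the priors without changing their means or covariances. Put
\[
\eta=T^{-q}\E|\theta|^q,\qquad v=\E[\theta;|\theta|>T],\qquad V=\E[\theta\theta^\top;|\theta|>T].
\]
Then $|v|\le\eta T$, $\|V\|\le\eta T^2$ and, by Cauchy--Schwarz, $vv^\top\preceq\eta V$. With probability $1-\eta$, let $\hat\theta=\theta\one_{|\theta|\le T}$. Otherwise let
\[
\hat\theta=\bar v+\Big(\Sigma+\frac{1-\eta}\eta V-\bar v\bar v^\top\Big)^{1/2}\chi,\qquad \bar v=\frac{1-\eta}\eta\,v,
\]
where $\chi$ has independent Rademacher entries. Then $\hat\theta$ has mean zero and covariance $\Sigma$, $|\hat\theta|\le CT$, and $\PP(\hat\theta\ne\theta)\le2\eta$. Moreover $\E|\hat\theta|^k\le C^kT^{(k-q)_+}$ for all $k$, and moments of order $k\le q$ change by $O(T^{k-q})$. Define $\hat u$ in the same way. Let $\hat a$ and $\hat L$ be the prior weight and the likelihood ratio for $(\hat\theta,\hat u)$. Then $\|L_n-\hat L\|_1\le CnT^{-q}$ is negligible.

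The weight $\hat a$ is admissible. It vanishes off cores because the priors are centered, and $\hat a(C_k)=\mu_k\le\kappa h^k$. Integrating out the interior of a chain with $k$ edges leaves the bilinear form with matrix $\Sigma^{k-1}$ in the vectors at its ends. So on a connected core of excess $r\ge1$, $\hat a(G)$ is multilinear in the moment tensors at the branch vertices, and
\[
|\hat a(G)|\le C^rh^{e/2}\,T^{\sum_x(\deg x-q)_+}\le C^rh^{e/2}\,T^{2(r-2J)_+}.
\]
The last step uses $\sum_x(\deg x-2)=2r$ and $q-2>4J$. On any core of excess $r\le2J$, all degrees are at most $2r+2<q$, and the same representation gives
\begin{equation}\label{eq:compare}
|a(G)|\le C\kappa^{\cyc(G)}h^{e/2},\qquad|\hat a(G)-a(G)|\le C\kappa^{\cyc(G)}h^{e/2}\,T^{2r+2-q}.
\end{equation}
For $j\le J$, formula \eqref{eq:Pj} involves the weights only on cores of excess at most $j$. By \eqref{eq:compare} and Lemma \ref{lem:count}, replacing $\hat a$ by $a$ changes the coefficients of $n^{-j}P_j$ by $O(n^{-j}T^{2j+2-q})=O(nT^{-q})$. We may thus use the untruncated weights in the polynomials of Proposition \ref{prop:powers}.

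The generating function of the Hermite polynomials shows that $\hat L=\sum_kL_k^{\hat a}$ is the Wiener chaos decomposition of $\hat L$. The norm $\|\hat L\|_2$ may be huge. Nevertheless the following holds, as we prove in the appendix.

\begin{prop}\label{prop:low}
If \eqref{eq:S} holds for some $t>1$, then $\|\hat L-\sum_{k\le D}L_k^{\hat a}\|_1=O(n^{-\infty})$.
\end{prop}

Write $F=F^{\hat a}$, and let $\cE$ come from Proposition \ref{prop:powers} for any family of weights that includes $\hat a$. Propositions \ref{prop:powers} and \ref{prop:low} show that
\begin{equation}\label{eq:LF}
\|L_n-e^F\one_\cE\|_1\text{ is negligible},\qquad \E_0[e^{k|F|};\cE]=O(1)\ \text{ for each fixed }k .
\end{equation}
In particular $\PP_0(|F|>\eta\log n)=O(n^{-\infty})$ for every $\eta>0$. By Markov's inequality, $\PP_0(|\log L_n|>\frac18\log n)$ is negligible. By H\"older's inequality with a large exponent, every event of negligible $\PP_0$-probability also has negligible $\PP_1$-probability.

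\subsection{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

We prove a more general statement, which is needed for Theorem \ref{thm:power}. Take a second pair of priors with the same covariances and satisfying the same assumptions. Mark its objects by $\sharp$, and let $P_j(s_1,s_2)$ correspond to the weights $(a^\sharp,a)$.

\medskip\noindent\textbf{Claim.} \emph{For $l=0,1$, the law of $\log L_n^\sharp$ under $\PP_l$ is within negligible total variation distance of the signed density $\psi_l$ defined by}
\[
\int e^{sx}\psi_l(x)\,dx=\exp\Big\{\binom{s+l}2\sigma_n^2\Big\}\Big(1+\sum_{j=1}^J\frac{P_j(s,l)}{n^j}\Big).
\]

\paragraph{Step 1 (Low frequencies).}
Let $y$ be real with $|y|=O(\sqrt{\log n})$. We compare
\[
\E_0\big[(L_n^\sharp)^{\ii y}L_n^l\big]\qquad\text{with}\qquad\E_0\big[e^{\ii yF^\sharp+lF};\cE\big].
\]
By \eqref{eq:LF}, at negligible cost we may replace $L_n^l$ by $e^{lF}\one_\cE$ and restrict both expectations to $\{|F|,|F^\sharp|\le\eta\log n\}$. For $x>0$ we have $|x^{\ii y}-1|\le4(1+|y|)|x-1|$. The remaining difference is therefore at most $4(1+|y|)n^{2\eta}\|L_n^\sharp-e^{F^\sharp}\one_\cE\|_1$, which is negligible for small $\eta$. By Proposition \ref{prop:powers}, the characteristic function of $\log L_n^\sharp$ under $\PP_l$ differs negligibly from the Fourier transform of $\psi_l$, uniformly in this range.

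\paragraph{Step 2 (Behavior along rays).}
Put $\rho_0=\sqrt{np}$, $\bar X=X/|X|$, $\xi=\ip M{\bar X}$ and $\xi_0=\mu_1/\sqrt{\gamma_n}$. Let $\Gamma=K\sqrt{\log n}$, with $K$ a large constant. When $X=M+Z$,
\[
\xi=\frac{n\Tr(Q_1Q_2)+\ip MZ}{|M+Z|}.
\]
By \eqref{eq:gram} and Gaussian tail bounds, the event $|\xi-\xi_0|>1/\log n$ then has probability $O(n^{-J-1})$. This probability equals $\E_0N(X)$, where
\[
N(X)=\E_M\big[\ell_M(X);\ |\xi-\xi_0|>1/\log n\big].
\]
Call $X$ \emph{regular} if
\[
\big||X|-\rho_0\big|\le\Gamma,\qquad\|X\|\le(2+\sqrt\gamma)\sqrt n,\qquad|\log L_n(X)|\le\tfrac18\log n,\qquad N(X)\le n^{-1/2},
\]
and the last two bounds also hold for the second pair of priors. For large $K$, the $\PP_0$-probability that $X$ is not regular is negligible.

Let $X$ be regular and let $z\in\mathbb C$ with $|z|\le4\Gamma$. We split $L_n(X+z\bar X)=\E_M[\ell_M(X)e^{z\xi}]$ into three parts. Since $M$ has rank at most $\kappa$, we have $|\ip XM|\le C\sqrt n\,|M|$.
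\begin{itemize}
\item For a large constant $C_1$, the signals with $|M|>C_1\sqrt n$ contribute at most $e^{-n}$. All other signals have $|\xi|\le C$.
\item Among the others, those with $|\xi-\xi_0|>1/\log n$ contribute at most $e^{C\Gamma}n^{-1/2}$.
\item For the rest, $e^{z\xi}=e^{z\xi_0}(1+o(1))$.
\end{itemize}
Since $L_n(X)\ge n^{-1/8}$ and $e^{C\Gamma}=n^{o(1)}$, we obtain, uniformly in $X$ and $z$,
\begin{equation}\label{eq:ray}
L_n(X+z\bar X)=L_n(X)\,e^{z\xi_0}(1+o(1)).
\end{equation}
The same holds for $L_n^\sharp$.

Call a direction $\bar X$ \emph{good} if $\PP_0(X\text{ is regular}\mid\bar X)>0$. For a good direction, \eqref{eq:ray} shows that $f(z)=\log L_n((\rho_0+z)\bar X)$ is analytic on $|z|\le3\Gamma$, real on the real axis, and bounded by $\log n$. By Cauchy's estimate, $f'=\xi_0+o(1)$ on $|z|\le2\Gamma$. The same is true of $f^\sharp$.

\paragraph{Step 3 (High frequencies).}
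Let $\mathcal R$ be the event that $\bar X$ is good and $||X|-\rho_0|\le\Gamma$. Its complement has negligible probability under $\PP_0$, hence also under $\PP_1$. Define the measure $\mathsf m(B)=\PP_l(\log L_n^\sharp\in B,\ \mathcal R)$.

Under $\PP_0$ the variable $|X|-\rho_0$ is independent of $\bar X$. Its density $g(z)$ is proportional to $(\rho_0+z)^{np-1}e^{-(\rho_0+z)^2/2}$. Taylor's formula gives $|g(z)|\le C|e^{-z^2}|$ for complex $|z|\le2\Gamma$. The Fourier transform of $\mathsf m$ at $y$ is the integral, over the good directions, of
\[
I(y)=\int_{-\Gamma}^\Gamma e^{\ii yf^\sharp(x)+lf(x)}g(x)\,dx .
\]
Let $y\ge y_0:=4\Gamma/\xi_0$. Move the contour to the other three sides of the rectangle $[-\Gamma,\Gamma]+\ii[0,\Gamma/2]$. There $\operatorname{Im}f^\sharp(x+\ii v)\ge\xi_0v/2$ and $|e^{lf}|\le n$. The vertical sides contribute at most $Cne^{-3\Gamma^2/4}/y$. The top contributes at most
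\[
Cn\,e^{\Gamma^2/4-y\xi_0\Gamma/4}\le Cn\,e^{-\Gamma^2/2-y\xi_0\Gamma/16}.
\]
Negative $y$ follow by conjugation. Hence $|I(y)|\le Cn^{1-K^2/2}/|y|$ for $|y|\ge y_0$.

For large $K$, the Fourier transforms of both $\mathsf m$ and $\psi_l$ thus have negligible $L^2$ norm on $|y|\ge y_0$. On $|y|\le y_0$ their difference is negligible, by Step 1. By Plancherel's theorem, $\mathsf m$ has a density within negligible $L^2$ distance of $\psi_l$. Now $\mathsf m$ is supported in $[-\log n,\log n]$, and $|\psi_l|$ has mass $O(n^{-\infty})$ outside this interval. Cauchy--Schwarz proves the claim.

\paragraph{Step 4 (Conclusion).}
If the two pairs of priors coincide, then $P_j(s,l)=P_j(s+l)$, and the claim is \eqref{eq:edge}. Mutual contiguity follows from Le Cam's first lemma. Formula \eqref{eq:P1} is \eqref{eq:P1multi} with one weight, and the upper bound $C/n$ follows from \eqref{eq:edge}.

For the lower bound, the coefficient of $s^3$ in $P_1$ is $[a^\circ,d]_n+\vartheta_n$. On an eight centered at a row, $d$ is the covariance of $\theta^\top\Sigma^{2k-1}\theta$ and $\theta^\top\Sigma^{2k'-1}\theta$, and similarly for a column. With $H=\sum_k\mu_k\gamma_n^{-k}\Sigma^{2k-1}$, this gives
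\[
[a^\circ,d]_n=\frac18\Var(\theta^\top H\theta)+\frac1{8\gamma_n}\Var(u^\top Hu)\ge0 .
\]
The triple edge alone gives $\vartheta_n\ge\mu_1^3/(6\gamma_n^2)$. Now take the continuous logarithm of the characteristic function of $\log L_n$ on $[0,3]$, where that function is bounded away from zero. By \eqref{eq:edge}, its third difference at $0,1,2,3$ has modulus at least $c/n$. For a normal law this difference vanishes. So no normal law is within $o(1/n)$ in total variation, along any subsequence. \qed

\subsection{Proof of Theorem \ref{thm:anova}}

\paragraph{Part 1.}
Orthogonality is clear, and $\E_0W_{n,r}^2=O(n^{-r})$ by \eqref{eq:norm}, \eqref{eq:compare} and Lemma \ref{lem:count}. By Proposition \ref{prop:low}, $L_n$ is within negligible $L^1$ distance of $\sum_{e(G)\le D}\hat a(G)Y_G$. By \eqref{eq:adm} and Lemma \ref{lem:count}, the part of this sum with $r>2J$ has squared $L^2$ norm at most
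\[
C\sum_{2J<r\le D}(Cr)^{6r}n^{-r}T^{4(r-2J)}=O(n^{-2J-4\epsilon}).
\]
For $r\le2J$, replacing $\hat a$ by $a$ costs $O(n^{-r/2}T^{2r+2-q})=O(nT^{-q})$ in $L^2$. Adding the graphs with $e(G)>D$ costs $O(\tau^{-D})$. This proves the $L^1$ bound. The statement about logarithms follows from tightness of $\log L_n$ and contiguity.

\paragraph{Part 2.}
We may take $J\in\{0,1\}$, and by contiguity it suffices to prove the approximations under $\PP_0$. By \eqref{eq:LF}, $\log L_n=F+o_P(n^{-J})$. For complex $|z|\le1$, define a multiplicative weight on connected cores by
\[
b_z=\begin{cases}z\,\hat a&\text{on cycles},\\ z(\hat a-a^\circ)+z^2a^\circ&\text{on }\cG_1,\\ z^2\hat a&\text{otherwise.}\end{cases}
\]
These weights are admissible with a common constant. The variable $F_z=F^{b_z}$ is a polynomial in $z$, with $F_1=F$ and
\[
\dot F:=\partial_zF_z\big|_{z=0}=\sum_{2k\le D}\mu_kY_{C_k}+\sum_{G\in\cG_1,\ e(G)\le D}(\hat a-a^\circ)(G)\,Y_G .
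\]

Apply Proposition \ref{prop:powers} to $(b_z,b_{z'})$, and use Cauchy's estimate in $s$ on the unit polydisc. Part (i) of the proposition lets us remove $\cE$ from first and second moments. Up to $o(n^{-J})$, uniformly in $z$ and $z'$, the bilinear covariance $\Cov(F_z,F_{z'})$ is therefore the coefficient of $s_1s_2$ in $A+\one_{J=1}P_1/n$.

Now inspect \eqref{eq:P1gen} and the list (a)--(c). Every term has total degree at most three in $(z,z')$, because the quartic terms cancel on eights. A labeling contributes to the coefficient of $s_1s_2$ only if it uses both types, and then its contribution is divisible by $zz'$. Hence, for some numbers $c_n,c_n',c_n''$,
\[
\Cov(F_z,F_{z'})=zz'(c_n+c_n'z+c_n''z')+o(n^{-J}).
\]
Apply the functional $f\mapsto f(1)-f'(0)$ in both variables. It annihilates each of the three monomials, since each is linear in one variable. The error term is a polynomial in $(z,z')$, so by Cauchy's estimate it remains $o(n^{-J})$. We conclude that $\Var(F-\dot F)=o(n^{-J})$.

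Also $\E_0\dot F=0$, and Proposition \ref{prop:powers} gives $\E_0F=-\sigma_n^2/2+o(n^{-J/2})$. By \eqref{eq:compare} and Lemma \ref{lem:count}, $\dot F-\sigma_n^2/2$ equals $S_n+o(1)$ in $L^2$ if $J=0$, and $S_n+S_n^{(1)}+o(n^{-1/2})$ if $J=1$. This proves both approximations.

It remains to find the limit law. Fix connected cores $G_1,\dots,G_k$ and expand $\E_0\prod_iY_{G_i}/\|Y_{G_i}\|_2$ as a sum over embeddings. A term vanishes unless every vertex that is used lies in at least two of the images. The normalization is of order $n^{-\sum_i(v_1+v_2)(G_i)/2}$, so only terms in which every such vertex lies in exactly two images survive in the limit. In a nonzero term of this kind, two images that share a vertex have the same edges at that vertex, with the same multiplicities. By connectedness they coincide. The limiting moments are thus given by Wick's formula, and the normalized $Y_G$ of distinct connected cores converge to independent standard normal variables.

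By Lemma \ref{lem:count}, the tails of the series for $S_n$ and $\sqrt n\,S_n^{(1)}$ are uniformly small in $L^2$. This gives the joint limit under $\PP_0$. Since $\sqrt n\,S_n^{(1)}$ is asymptotically independent of $\log L_n=S_n+o_P(1)$, Le Cam's third lemma gives the statement under $\PP_1$. \qed

\subsection{Proof of Theorem \ref{thm:power}}\label{sec:power}

\paragraph{Step 1 (The likelihood ratio of the singular values).}
Let $O_1\in\R^{n\times\kappa}$ and $O_2\in\R^{p\times\kappa}$ be independent uniformly distributed orthonormal frames. For a complex $\kappa\times\kappa$ matrix $\Delta$, put
\[
\Lambda(\Delta)=\E_O\exp\Big(\sqrt n\,\Tr(X^\top O_1\Delta O_2^\top)-\frac n2\Tr(\Delta\Delta^\top)\Big).
\]
By polar decomposition of $\Theta$ and $U$, every test $\psi$ based on singular values has power $\E_0[\psi\bar L]$, where $\bar L=\E_Q\Lambda(Q_1^{1/2}Q_2^{1/2})$.

Let $V_i=O_i^\top\tilde O_i$, with $\tilde O_i$ an independent copy of $O_i$. Gaussian integration gives
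\[
\|\Lambda(\Delta)\|_2^2\le\E\exp\big(n\|\Delta\|^2|V_1||V_2|\big)\le\E\exp\Big(\frac{\|\Delta\|^2}{2\sqrt{\gamma_n}}\big(n|V_1|^2+p|V_2|^2\big)\Big).
\]
The density of $V_1$ is proportional to $\det(I-V^\top V)^{(n-2\kappa-1)/2}$ on $\|V\|<1$ \cite[Chapter 7]{Eaton}. Integrating over $|V|\le n^{-1/2}$ bounds the normalizing constant, so the density is at most $Cn^{\kappa^2/2}e^{-(n-2\kappa-1)|V|^2/2}$. The same holds for $V_2$ with $p$ in place of $n$. Hence $\|\Lambda(\Delta)\|_2$ is bounded for large $n$, uniformly on compact subsets of $\{\|\Delta\|^2<\sqrt\gamma\}$.

This has two consequences. First, for Gaussian priors $\bar L$ is the full likelihood ratio $L^{\rm g}$. If $t^2h<\sqrt\gamma$, restricting $Q$ to a small neighborhood of $(\Sigma,\Sigma)$ leaves a part of $d\PP_t/d\PP_0$ with mass tending to one and bounded second moment. By Cauchy--Schwarz, $\limsup d_{\rm TV}(\PP_t,\PP_0)<1$. So Gaussian priors have $t_*^2=\sqrt\gamma/h$, and here they satisfy $(\mathrm A_1)$.

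Second, $\Lambda$ is entire in $\Delta$. By Cauchy's formula, the map $Q\mapsto\Lambda(Q_1^{1/2}Q_2^{1/2})\in L^2(\PP_0)$ has bounded first and second derivatives on a fixed ball $\mathcal B$ around $\E Q=(\Sigma,\Sigma)$. We have $\E|Q-\E Q|^2=O(1/n)$, and
\[
\big|\E[Q-\E Q;Q\in\mathcal B]\big|=\big|\E[Q-\E Q;Q\notin\mathcal B]\big|\le C\,\E|Q-\E Q|^2 .
\]
By \eqref{eq:gram}, $\PP(Q\notin\mathcal B)=O(n^{-2})$. Expand both $\bar L$ and $L^{\rm g}$ around $\Lambda(\Sigma)$ by Taylor's formula on $\mathcal B$. This yields
\begin{equation}\label{eq:barL}
\bar L=L^{\rm g}+R_1+R_2,\qquad\|R_1\|_2=O(n^{-1}),\quad\|R_2\|_1=O(n^{-2}).
\end{equation}

\paragraph{Step 2 (A nearly optimal spectral test).}
Let $\psi^{\rm g}$ be the size $\alpha$ test that rejects when $L^{\rm g}>k_n$, randomized on the boundary if necessary. It depends only on singular values. By Theorem \ref{thm:edge}, $k_n$ has a positive limit and $\PP_0(|L^{\rm g}-k_n|\le\eta)\le C\eta+o(1/n)$ for small $\eta$. For any level $\alpha$ test $\psi$, \eqref{eq:barL} gives
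\begin{align*}
\E_0[(\psi-\psi^{\rm g})\bar L]&\le\E_0[(\psi-\psi^{\rm g})(L^{\rm g}-k_n+R_1)]+O(n^{-2})\\
&\le\E_0\big(|R_1|-|L^{\rm g}-k_n|\big)_++O(n^{-2})\\
&\le\eta\,\PP_0(|L^{\rm g}-k_n|\le\eta)+\|R_1\|_2^2/\eta+O(n^{-2}).
\end{align*}
With $\eta=n^{-2/3}$ this is $O(n^{-4/3})$. Thus $\beta_n^{\rm sp}(\alpha)=\E_1\psi^{\rm g}+o(1/n)$.

\paragraph{Step 3 (Comparison of powers).}
Put $\phi_n^+(x)=e^x\phi_n(x)$. Suppose that, up to $o(1/n)$ in total variation, a statistic has densities $(1+\Pi_0(-\partial)/n)\phi_n$ under $\PP_0$ and $(1+\Pi_1(-\partial)/n)\phi_n^+$ under $\PP_1$. Here $\Pi_l(s)=s\tilde\Pi_l(s)$ are polynomials with bounded coefficients. With $x_\alpha=\sigma_nz_\alpha-\sigma_n^2/2$, its critical value is
\[
x_\alpha+\frac{\tilde\Pi_0(-\partial)\phi_n(x_\alpha)}{n\,\phi_n(x_\alpha)}+o(1/n).
\]
Since $e^x\tilde\Pi_0(-\partial)\phi_n=\tilde\Pi_0(1-\partial)\phi_n^+$, its power is
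\[
\int_{x_\alpha}^\infty\phi_n^+(x)\,dx+\frac1n\Psi(-\partial)\phi_n^+(x_\alpha)+o(1/n),\qquad
\Psi(s)=\frac{\Pi_1(s)}s-\frac{\Pi_0(s+1)}{s+1}.
\]

Let $P$ and $P^{\rm g}$ be the polynomials \eqref{eq:P1} for $a$ and $a^{\rm g}$. Let $P^\sharp(s)=P_1(s,1)$ for the pair $(a^{\rm g},a)$. By the claim of Section \ref{sec:edge}, $\log L_n$ has $\Pi_0=P$ and $\Pi_1=P(\cdot+1)$, while $\log L^{\rm g}$ has $\Pi_0=P^{\rm g}$ and $\Pi_1=P^\sharp$. Put $\delta=a-a^{\rm g}$ and $\Upsilon(s)=[a^{\rm g}-a^\circ,\delta]_n+s[a^\circ,\delta]_n$. Formula \eqref{eq:P1multi} gives
\[
P^\sharp(s)-P^{\rm g}(s+1)=s\,\Upsilon(s),\qquad
P(s+1)-P^{\rm g}(s+1)=s(s+1)\big(\Upsilon(s)+\tfrac12[\delta,\delta]_n\big).
\]
So the two functions $\Psi$ differ by the constant $\frac12[\delta,\delta]_n$. Since $\phi_n^+(x_\alpha)\to\varphi(z_\alpha-\sigma)/\sigma$, the theorem follows. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

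(i) The upper bound on $t_*$ was shown after \eqref{eq:S}, and the Gaussian case in Section \ref{sec:power}. Positivity is shown in Step 1 of the appendix. The last assertion is immediate from the definition of $t_*$.

The entropy inequality $\PP_t(E)\log(1/\PP_0(E))\le\mathrm{KL}(\PP_t\|\PP_0)+\log2$ shows that $\mathrm{KL}=o(n)$ implies \eqref{eq:S}. So both criteria imply \eqref{eq:S}. Conversely, let \eqref{eq:S} hold at $t$, and let $0<t'<t$. The proof of Theorem \ref{thm:edge} applies to the priors $(t'\theta,u)$ with $J=0$. Thus $\limsup d_{\rm TV}(\PP_{t'},\PP_0)<1$, and the log-likelihood ratio is tight under $\PP_{t'}$. It is also at most $\kappa\|X\|^2/2$, and $\|X\|^2/n$ is bounded in $L^2(\PP_{t'})$. Hence its mean is $o(n)$, and the two suprema agree.

(ii) Let $E$ be the event that some row of $X$ has squared norm greater than $p+\sqrt p\log n$. Then $\PP_0(E)=O(n^{-\infty})$. Under $H_1$, given $\Theta$, the squared norm of row $i$ is $\chi_p^2$ with noncentrality $\theta_i^2$. If some $\theta_i^2\ge2\sqrt p\log n$, then $E$ has conditional probability at least $1/2$, by Chebyshev's inequality. Therefore
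\[
\PP_1(\log L_n>\log n)\ge\PP_1(E)-n\PP_0(E)\ge c\min\big\{1,\ n^{1-q_0/4}(\log n)^{-q_0/2}\big\}.
\]
This is not $o(n^{-J})$, whereas \eqref{eq:edge} would make it so. \qed

\appendix
\section{Appendix: Proof of Proposition \ref{prop:low}}

All signals in this appendix are drawn from the truncated priors, and we drop the hats. Truncation changes $\PP_t$ by $o(1)$ in total variation, so \eqref{eq:S} still holds. Choose $\delta\in(0,1]$ with $4+2\delta\le q$ and $T^{4+2\delta}\le n^{1-c}$. For a large constant $C$, let
\[
\Omega=\Big\{\sum_i|\theta_i|^{4+2\delta}+\sum_j|u_j|^{4+2\delta}\le Cn\Big\},\qquad L^\Omega(X)=\E_M[\ell_M(X);\Omega].
\]
The summands have bounded means and are $O(n^{1-c})$, so $\PP(\Omega^c)=O(n^{-\infty})$ by Bernstein's inequality. On $\Omega$ we have $|\Theta|,|U|,|M|\le C\sqrt n$. In particular, $\log L^\Omega$ is $C\sqrt n$-Lipschitz. A tilde on $\Theta,U,M,\Omega$ refers to an independent copy of the signal, and $R=\ip M{\tilde M}$.

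\paragraph{Step 1 (Small overlaps).}
Let $V=(V^{(1)},V^{(2)})\in\R^{2\kappa^2}$, where
\[
V^{(1)}=n^{-1/2}\Sigma^{-1/2}\Theta^\top\tilde\Theta\Sigma^{-1/2},\qquad V^{(2)}=p^{-1/2}\Sigma^{-1/2}U^\top\tilde U\Sigma^{-1/2}.
\]
Then
\[
R=\gamma_n^{-1/2}\sum_{i,j}\sqrt{h_ih_j}\,V^{(1)}_{ij}V^{(2)}_{ij}\le\frac{h|V|^2}{2\sqrt{\gamma_n}}.
\]
The vector $V$ has identity covariance and is a sum of $n+p$ independent centered vectors $\xi_i$. On $\Omega\cap\tilde\Omega$ we have $\sum_i|\xi_i|^{2+\delta}\le Cn^{-\delta/2}$. For all real $y$, $\exp(y-C|y|^{2+\delta})\le1+y+y^2/2$. Apply this to $y=x\ip v{\xi_i}$, where $v$ is a unit vector and $x\ge0$. Independence gives
\[
\E[e^{x\ip vV};\Omega\cap\tilde\Omega]\le\exp\big(x^2/2+Cx^{2+\delta}n^{-\delta/2}\big).
\]
By Markov's inequality and a finite net of the sphere, for each $\eta>0$,
\[
\PP(|V|\ge x,\ \Omega\cap\tilde\Omega)\le C_\eta e^{-(1-\eta)x^2/2}\qquad\text{for }x^2\le c_\eta n .
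\]
Since $\tau^2h<\sqrt\gamma$, there is $\eta_0>0$ such that $\PP(R\ge y,\ \Omega\cap\tilde\Omega)\le Ce^{-\tau^2y}$ for $0\le y\le\eta_0n$. Writing $\mathcal S=\Omega\cap\tilde\Omega\cap\{R\le\eta_0n\}$, we get
\begin{equation}\label{eq:local}
\E[e^{\tau R};\mathcal S]\le C .
\end{equation}

This step did not use \eqref{eq:S}, and it also shows that $t_*>0$. After rescaling $\theta$ we may assume $h<\sqrt\gamma$. Because $R\le Cn$ on $\Omega\cap\tilde\Omega$, the tail bound extends to all $y\ge0$ in the form $Ce^{-cy}$. Hence $\|\E_M[\ell_{tM};\Omega]\|_2^2=\E[e^{t^2R};\Omega\cap\tilde\Omega]$ is bounded for small $t$, and $\limsup d_{\rm TV}(\PP_t,\PP_0)<1$ for such $t$.

\paragraph{Step 2 (Concentration at a larger signal strength).}
Let $t>1$ satisfy \eqref{eq:S}, and put $\Phi=\log L^\Omega(tM+Z)$. We show that for each $\eta>0$,
\begin{equation}\label{eq:conc}
\PP(\Phi>4\eta n)=O(n^{-\infty}).
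\end{equation}
Markov's inequality gives $\PP_0(L^\Omega>e^{\eta n})\le e^{-\eta n}$. By \eqref{eq:S}, $\PP(\Phi\le\eta n)$ is bounded away from zero. Gaussian concentration gives $\PP(|\Phi-\E_Z\Phi|>\eta n)\le2e^{-cn}$. So the set of signals $\mathcal A=\Omega\cap\{\E_Z\Phi\le2\eta n\}$ has probability bounded away from zero.

Apply the bounded differences inequality to the Hamming distance from $\mathcal A$. With probability $1-O(n^{-\infty})$, the pair $(\Theta,U)$ lies in $\Omega$ and differs in at most $n^{2/3}$ rows from some $(\Theta^*,U^*)\in\mathcal A$. On $\Omega$ the fourth powers of the row norms sum to $O(n)$. By Cauchy--Schwarz,
\[
|\Theta-\Theta^*|^2+|U-U^*|^2=O(n^{5/6}),\qquad\text{so}\qquad|M-M^*|=o(\sqrt n).
\]
The Lipschitz bound then gives $\E_Z\Phi\le3\eta n$, and \eqref{eq:conc} follows.

\paragraph{Step 3 (Large overlaps).}
Define an event in the variables $(\Theta,U,X)$, and the corresponding part of $L$, by
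\[
\mathcal H=\Omega\cap\big\{L^\Omega(X+(t-1)M)\le e^{(t-1)\eta_0n/2}\big\},\qquad L^{\mathcal H}(X)=\E_M[\ell_M(X)\one_{\mathcal H}].
\]
When $X=M+Z$, \eqref{eq:conc} gives $\PP(\mathcal H^c)=O(n^{-\infty})$. Hence $\|L-L^{\mathcal H}\|_1=\PP(\mathcal H^c)=O(n^{-\infty})$. Since $\ell_{\tilde M}(X+(t-1)M)=\ell_{\tilde M}(X)e^{(t-1)R}$, on $\mathcal H$ we have
\[
\E_{\tilde M}\big[\ell_{\tilde M}(X);\ \tilde\Omega,\ R>\eta_0n\big]\le e^{-(t-1)\eta_0n/2}.
\]
Also $\E_Z\ell_{\tilde M}(M+Z)=e^R$. Therefore
\begin{equation}\label{eq:second}
\|L^{\mathcal H}\|_2^2\le\E\big[L^\Omega(M+Z);\mathcal H\big]\le\E[e^R;\mathcal S]+e^{-cn}.
\end{equation}

\paragraph{Step 4 (Comparison with the low degree part).}
Fix $K$, let $m=2\lceil K\log n\rceil$, and write $L^{\le m}=\sum_{k\le m}L_k$. Expanding $\E_0[\ell_{xM}\ell_{\tilde M}]=e^{xR}$ in $x$ gives the standard identity
\[
\|L^{\le m}\|_2^2=\E\,e_m(R),\qquad e_m(x)=\sum_{k\le m}\frac{x^k}{k!};
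\]
see \cite{KWB}. By Proposition \ref{prop:powers}(i) and Gaussian hypercontractivity,
\[
\E_1(L^{\le m})^2=\E_0\big[L^{\le2m}(L^{\le m})^2\big]\le\|L^{\le2m}\|_2\,\|L^{\le m}\|_4^2\le C3^m .
\]
This is a fixed power of $n$. By Cauchy--Schwarz,
\[
\E_0[(L-L^{\mathcal H})L^{\le m}]=\E[L^{\le m}(M+Z);\mathcal H^c]=O(n^{-\infty}),
\]
and so
\[
\|L^{\mathcal H}-L^{\le m}\|_2^2=\|L^{\mathcal H}\|_2^2-\|L^{\le m}\|_2^2+O(n^{-\infty}).
\]
As $m$ is even, $e_m>0$ on $\R$, and $e^x\le e_m(x)$ for $x\le0$. Consequently $e^x-e_m(x)\le\tau^{-m}e^{\tau x}$ for every real $x$. By \eqref{eq:second} and \eqref{eq:local},
\[
\|L^{\mathcal H}-L^{\le m}\|_2^2\le\E[e^R-e_m(R);\mathcal S]+O(n^{-\infty})\le C\tau^{-m}+O(n^{-\infty}).
\]
Finally, $\|L^{\le D}-L^{\le m}\|_2\le C\tau^{-m}$ by Proposition \ref{prop:powers}(i). Thus $\|L-L^{\le D}\|_1=O(n^{-K\log\tau})$, and $K$ is arbitrary. \qed

\end{document}
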